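\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\mathsf{A}}
\newcommand{\bK}{\mathbf{K}}

\title{Phylogenetic reconstruction from unaligned sequences:\\
The phase transition and the exact sample-complexity exponent}
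\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the sequence length needed to reconstruct a molecular-clock phylogeny on $n$ taxa from unaligned two-state sequences with equal, or nearly equal, insertion and deletion rates. If $g$ is the largest branch length and $g^*$ is the Kesten--Stigum threshold, the requirement is polylogarithmic for $g\le g^*$ and $n^{4(g/g^*-1)}$ for $g>g^*$. Thus the Kesten--Stigum bound is the exact location of the phase transition at every indel rate, and beyond it indels square the length that would otherwise suffice. The lower bound holds for all methods, including joint estimation of the alignment and the tree. It is attained by an efficient method that never aligns. For general reversible substitution models we obtain the same exponent when branches are long enough.
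\end{abstract}

\section{Introduction}

We determine how much data the \emph{phylogenetic tree reconstruction} problem requires when the sequences are not aligned.

\medskip
\textit{Phylogenetic background.}\quad
The problem is to recover the evolutionary tree of $n$ species from one molecular sequence per species. Most of its theory assumes that sequences change only by substitutions, so that one knows which sites correspond. Real sequences also undergo insertions and deletions (\emph{indels}). The correspondence between their sites, called the \emph{alignment}, is hidden.

Daskalakis and Roch~\cite{DR13} showed that the tree can be found without it. They cut each sequence into long blocks and correlate the letter counts of matching blocks. Sequences of length $k=\mathrm{poly}(n)$ then suffice, as they do in the aligned setting~\cite{ESSW99}. But their statistic keeps fewer than $\sqrt k$ numbers from $k$ sites. This leaves a basic question. Is the loss a defect of the method, which careful alignment would repair, or is it the true cost of not knowing the alignment?

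\medskip
\textit{The phase transition.}\quad
Without indels, the \emph{sequence-length requirement} has a phase transition, conjectured by Steel and established in~\cite{Mos03,Mos04,DMR11}. In the two-state model it is logarithmic in $n$ for (discretized) branch lengths below the Kesten--Stigum threshold, and polynomial above. This is also the threshold at which the leaves stop carrying information about the root~\cite{BRZ95,EKPS00}.

With indels, the strongest result we know of is due to Ganesh and Zhang~\cite{GZ19}. For nearly equal insertion and deletion rates, polylogarithmic depth and discretized branch lengths, they show that polylogarithmic length suffices below the Kesten--Stigum threshold of the block statistic. For the optimality of this threshold they refer to the substitution-only lower bound. That bound does not apply at a given positive indel rate, and there is reason for doubt. Indels themselves carry phylogenetic signal. Moreover, the threshold for aligned sequences is strictly larger, and closely related sequences can be aligned quite well.

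\medskip
\textit{A converse for unaligned sequences.}\quad
We show that the threshold of the block statistic is nevertheless the true one, and we find the exact exponent of the requirement beyond it. For the deep branches of a phylogeny, $k$ unaligned sites are worth only about $\sqrt k$ independent samples, whatever is done with them. In the worst case, then, the compression of~\cite{DR13} costs only polylogarithmic factors.

\medskip
\textit{Related work.}\quad
Ancestral reconstruction at vanishing indel rates was studied in~\cite{ADHR12}. The impossibility results of Fan, Legried and Roch concern restricted data, namely sequence lengths~\cite{FLR20} or word counts~\cite{FLR22}. Our Lemma~\ref{lem:quartet} is a variant of the first of these.

We borrow several ideas. Theorem~\ref{thm:info} extends an information bound of Evans, Kenyon, Peres and Schulman~\cite{EKPS00} to indels. Its key lemma is a fixed-size relative of hypercontractivity for the erasure channel~\cite{NW16}. The passage from information decay to phylogenetic lower bounds is due to Mossel~\cite{Mos03}, and the comparison with erasure channels is taken from Polyanskiy and Wu~\cite{PW17}. The view of an alignment as a directed polymer goes back to Hwa and L\"assig~\cite{HL96}. Our algorithm applies the clustering method WPGMA to the statistic of~\cite{DR13}. Its analysis adapts the averaging and exponential moment arguments of~\cite{Roc11,PR11}; averaged block statistics also appear in~\cite{GZ19}.

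\subsection{Model of sequence evolution}

\paragraph{Phylogeny.}
A \emph{phylogeny} is a rooted binary tree with labeled leaves and a length $t_e$ on each edge. We write $\cT_n(f,g)$ for the set of phylogenies with at most $n$ leaves, with $f\le t_e\le g$ for all $e$, and with all leaves at the same distance from the root $\rho$.

\paragraph{Substitutions and indels.}
Let $\cA$ be an alphabet of size $q\ge2$. Let $Q$ be a rate matrix on $\cA$ with positive off-diagonal entries, reversible with respect to $\pi$, and with spectral gap $\nu$. This is the general time-reversible (GTR) model. In the \emph{two-state model}, $\cA=\{-1,+1\}$ and letters flip at rate $\eta$, so $\nu=2\eta$. A random word is \emph{stationary} if, given its length, its letters are i.i.d.\ with law $\pi$.

\begin{definition}[Evolutionary process]
A word of length $K$ has $K+1$ \emph{slots}: one between each pair of adjacent sites and one at each end. Along an edge, each slot receives a new site at rate $\lambda$, with a letter drawn from $\pi$. Each site is deleted at rate $\mu$, and its letter evolves according to $Q$. All these events are independent. The root carries a stationary word of length $k\ge1$, and at each branching the word is copied and the copies evolve independently.
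\end{definition}

This is the process of~\cite{DR13}. For $\lambda<\mu$ it is the TKF91 process~\cite{TKF91}, started from a given length. We write $\sigma_v$ for the word at node $v$ and $K_v$ for its length. Only the leaf words are observed. Except in Theorem~\ref{thm:info}, the rates are the same on all edges; on $\cT_n(f,g)$ this is the \emph{molecular clock assumption}.

\paragraph{Notation.}
We fix $Q$ and $0<f\le g$. The rates $\lambda,\mu$ may depend on $n$ but stay in a fixed compact subset of $(0,\infty)$. Constants $c,C>0$ depend only on these data and may change from line to line. We take $n$ large, and call a quantity \emph{negligible} if it is $n^{-\omega(1)}$. Information is measured in nats. Set
\[
\beta=2\nu+\lambda+\mu,\qquad g^*=\frac{\ln2}{\beta},\qquad
\gamma=\max\Bigl\{0,\frac g{g^*}-1\Bigr\},\qquad
\Lambda=e^{|\lambda-\mu|g\log_2n}\ln n .
\]
The squared correlation between the letter counts of a long word and of its descendant after time $t$ is about $e^{-\beta t}$. So $g^*$, which solves $2e^{-\beta g^*}=1$, is the Kesten--Stigum threshold.

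The factor $\Lambda$ equals $\ln n$ when $\lambda=\mu$. It is polylogarithmic when $|\lambda-\mu|=O(\ln\ln n/\ln n)$. This is the regime of~\cite{GZ19} at logarithmic depth, and it contains every TKF91 model whose equilibrium length $\lambda/(\mu-\lambda)$ is at least $\ln n$.

\subsection{Main result}

\paragraph{Statement of results.}
We begin with a bound on ancestral information. It needs no assumption on the tree or the rates.

\begin{theorem}[Information decay]\label{thm:info}
Consider the two-state model on any finite rooted tree, with arbitrary parameters $(t_e;\eta_e,\lambda_e,\mu_e)$ on the edges. Then
\[
I\bigl(\sigma_\rho;(\sigma_a)_{a\text{ leaf}}\bigr)\le \ln 2\sum_{a\text{ leaf}}(1+\E K_a)
\exp\Bigl(-\sum_{e\in\mathrm{Path}(\rho,a)}(4\eta_e+\lambda_e+\mu_e)t_e\Bigr).
\]
\end{theorem}

\begin{corollary}[Ancestral reconstruction threshold]\label{cor:ks}
Fix $k$ and $\lambda=\mu$ in the two-state model. Take the complete binary tree with $h$ levels and all edge lengths $g$. As $h\to\infty$, the mutual information between the root word and the leaf words tends to $0$ exponentially fast if $g>g^*$, and stays bounded away from $0$ if $g<g^*$.
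\end{corollary}

If the alignment were given, each root site would be broadcast on a percolated tree of branching number $2e^{-\mu g}$, and the threshold would be $\ln2/(4\eta+\mu)$ by~\cite{EKPS00}. Between $g^*$ and this value, the root can be estimated from aligned sequences but not from unaligned ones.

Our main result is the following.

\begin{theorem}[Main result: two-state, molecular clock case]\label{thm:main}
Consider the two-state model. There is a constant $C$ for which the following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] If $k\ge n^{4\gamma}\Lambda^{C}$, a polynomial-time algorithm, given $n$, $g$ and the rates, recovers the topology of every $T\in\cT_n(f,g)$ with negligible probability of failure.
\item[(b)] If $k\le n^{4\gamma}\Lambda^{-C}$, then for every procedure there is a $T\in\cT_n(f,g)$ whose topology it recovers with probability $o(1)$. This holds even if all rates and edge lengths are known and only the unrooted topology is required.
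\end{enumerate}
\end{theorem}

Whenever $\lambda-\mu\to0$, the requirement is therefore $n^{4\gamma+o(1)}$. For fixed unequal rates, lengths grow or shrink polynomially along the tree, and the theorem determines the exponent only up to $O(|\lambda-\mu|)$.

Without indels, $n^{2\gamma}$ sites suffice up to polylogarithmic factors (Remark~\ref{rem:noindel}). So the exponent is discontinuous at indel rate zero.

\paragraph{Extensions.}
Call the matrix $e^{gQ}$ \emph{nonsolvable} if, when one letter is broadcast with this matrix down the complete binary tree, the total variation distance between the leaf laws for any two root letters tends to $0$ with the depth.

\begin{theorem}[Main result: GTR case]\label{thm:gtr}
Theorem~\ref{thm:main}(a) holds for every $Q$. Suppose that $\lambda-\mu\to0$, that $2e^{-2\nu g}<1$ and that $e^{gQ}$ is nonsolvable. Then for each fixed $\eps>0$ the conclusion of Theorem~\ref{thm:main}(b) holds for $k\le n^{4\gamma-\eps}$.
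\end{theorem}

For any $Q$, both conditions on $g$ hold once $g$ is large enough. For the Jukes--Cantor model, a recent preprint~\cite{OAI26} shows that the first implies the second; we do not use this.

\paragraph{Proof sketch.}
Take $g>g^*$ and ignore powers of $\Lambda$. The estimates of two ancestral words near the root have correlation about $n^{-\gamma}$, and detecting this takes $n^{2\gamma}$ independent samples. Block counts supply $\sqrt k$ samples, which gives (a). The lower bound has four steps.
\begin{enumerate}
\item[(1)] \textit{Information decay.} An indel between lengths $N-1$ and $N$ contracts relative entropy by $1-1/N$. These factors average to exactly $e^{-(\lambda+\mu)t}$, which gives Theorem~\ref{thm:info}.
\item[(2)] \textit{Sequence partitioning.} We apply Theorem~\ref{thm:info} to short pieces of a word, separated by buffers. It follows that the leaves of a deep subtree are no more informative than a random subset of its root sites, of density $n^{-\gamma}$.
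\item[(3)] \textit{Overlap of alignments.} Two independent copies of the alignment between siblings share $O(\sqrt k)$ pairs. A second moment computation then bounds the information between sibling subtrees by $n^{-2\gamma}\sqrt k$.
\item[(4)] \textit{Sequence lengths.} When this is small, only the lengths of the words carry information about the top of the tree, and they carry too little.
\end{enumerate}

\paragraph{Organization.}
Theorem~\ref{thm:info} is proved in Section~\ref{sec:info}. Section~\ref{sec:decouple} contains the other ingredients of the lower bound, and Section~\ref{sec:dist} analyzes the distance estimator. Theorem~\ref{thm:main} is proved in Section~\ref{sec:together} and Theorem~\ref{thm:gtr} in Section~\ref{sec:ext}.

\section{Information decay}\label{sec:info}

This section concerns the two-state model. For a law $P$ on $\{-1,1\}^N$, let $\Ent(P)$ be its relative entropy with respect to the uniform law. If $P$ has density $F$, we also write $\Ent(F)=\E[F\ln F]$.

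We use two standard facts; see, for example,~\cite{OD14}. The first is Bonami's hypercontractive inequality: for $\varphi:\{-1,1\}^N\to\mathbb R$ with Fourier coefficients $\hat\varphi(S)$, and $1\le p\le2$,
\begin{equation}\label{eq:bonami}
\sum_{S\subseteq[N]}(p-1)^{|S|}\hat\varphi(S)^2\le\bigl(\E|\varphi|^p\bigr)^{2/p}.
\end{equation}
The second follows from the logarithmic Sobolev inequality on the cube. Flipping each letter at rate $\eta$ for time $t$ multiplies $\Ent$ by at most $e^{-4\eta t}$.

\subsection{A single indel}

\begin{lemma}[Single event: entropy contraction]\label{lem:event}
Let $N\ge1$. Each of the following operations multiplies $\Ent$ by at most $1-1/N$:
\begin{enumerate}
\item[(a)] deleting a uniformly chosen site from a random word of length $N$;
\item[(b)] inserting a uniform letter in a uniformly chosen slot of a random word of length $N-1$.
\end{enumerate}
\end{lemma}

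\begin{proof}
The case $N=1$ is trivial, so let $N\ge2$. Write $x_{-i}$ for $x$ with its $i$th letter removed.

(a) Han's inequality $\sum_iH(X_{-i})\ge(N-1)H(X)$ says that the average of $\Ent$ over the laws of the $X_{-i}$ is at most $1-1/N$ times its value for $X$. The output law is the average of these laws, and $\Ent$ is convex.

(b) Let $F_0$ be the input density and put $F_i(x)=F_0(x_{-i})$. The output density is $F=N^{-1}\sum_{i=1}^NF_i$. Let $\tau_i$ flip coordinate $i$, and set $p=2-2/N$ and $\varphi=F^{1/p}$. Since $F_i\circ\tau_i=F_i$,
\[
\Ent(F)=\frac1N\sum_i\E[F_i\ln F]
=\frac p2\cdot\frac1N\sum_i\E\bigl[F_i\ln\bigl(\varphi\cdot(\varphi\circ\tau_i)\bigr)\bigr].
\]
The Gibbs variational inequality on $[N]\times\{-1,1\}^N$ gives
\[
\frac1N\sum_i\E\bigl[F_i\ln\bigl(\varphi\cdot(\varphi\circ\tau_i)\bigr)\bigr]
\le\Ent(F_0)+\ln\Bigl(\frac1N\sum_i\E[\varphi\cdot(\varphi\circ\tau_i)]\Bigr).
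\]
By Bernoulli's inequality and~\eqref{eq:bonami},
\[
\frac1N\sum_i\E[\varphi\cdot(\varphi\circ\tau_i)]
=\sum_S\Bigl(1-\frac{2|S|}N\Bigr)\hat\varphi(S)^2
\le\sum_S\Bigl(1-\frac2N\Bigr)^{|S|}\hat\varphi(S)^2\le(\E F)^{2/p}=1.
\]
Hence $\Ent(F)\le(p/2)\Ent(F_0)$, as claimed.
\end{proof}

\subsection{The whole tree}

Let $\cK$ be the \emph{length process}, that is, the length of the word at every point of every edge. It is independent of $\sigma_\rho$. Given $\cK$, the words form a Markov process on the tree with uniform marginals. The process applies one of the operations of Lemma~\ref{lem:event} at each jump of $\cK$, and independent flips between jumps.

Write $I_\cK$ for mutual information under this conditional law, and $X_v$ for the collection of leaf words below $v$. For an edge $e$, let $\Pi_e$ be the product of $1-1/N$ over the jumps on $e$, where $N$ is the larger of the lengths before and after the jump.

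\begin{lemma}[Single channel: information contraction]\label{lem:edge}
If $e=(u,v)$ with $v$ a child of $u$, then
$I_\cK(\sigma_u;X_v)\le e^{-4\eta_et_e}\,\Pi_e\,I_\cK(\sigma_v;X_v)$.
\end{lemma}

\begin{proof}
Condition on $\cK$. The two informations are the expected values of $\Ent$ for the posterior laws of $\sigma_u$ and of $\sigma_v$ given $X_v$. The first posterior is obtained from the second by running the edge backward. Under uniform marginals, the two operations of Lemma~\ref{lem:event} are the reversals of each other, and the flip process is its own reversal. Multiply the contraction factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:info}]
Given $\cK$ and $\sigma_u$, the subtrees of the children $v$ of $u$ are independent. Therefore $I_\cK(\sigma_u;X_u)\le\sum_vI_\cK(\sigma_u;X_v)$. At a leaf, $I_\cK(\sigma_a;X_a)=K_a\ln2$. By Lemma~\ref{lem:edge} and induction,
\begin{equation}\label{eq:pathsum}
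I(\sigma_\rho;X_\rho)\le\E\, I_\cK(\sigma_\rho;X_\rho)
\le\ln2\sum_a\E\Bigl[K_a\prod_{e\in\mathrm{Path}(\rho,a)}e^{-4\eta_et_e}\Pi_e\Bigr].
\end{equation}
Parametrize a root-to-leaf path by time. Let $K_t$ be the length and $\Pi_t$ the running product of the jump factors. From length $K\ge1$, an insertion has rate $\lambda(K+1)$ and factor $K/(K+1)$. A deletion has rate $\mu K$ and factor $(K-1)/K$. Once the length reaches $0$, $\Pi_t$ vanishes. For $\phi$ of at most linear growth, $\frac d{dt}\E[\Pi_t\phi(K_t)]$ thus equals
\[
\E\Bigl[\Pi_t\Bigl(\lambda K_t\phi(K_t+1)+\mu(K_t-1)\phi(K_t-1)-\bigl(\lambda(K_t+1)+\mu K_t\bigr)\phi(K_t)\Bigr)\Bigr].
\]
Taking $\phi=1$ gives
\begin{equation}\label{eq:pi}
\E\Pi_t=\exp\Bigl(-\int_0^t(\lambda+\mu)\Bigr).
\end{equation}
Taking $\phi(K)=K$ gives $\frac d{dt}\E[\Pi_tK_t]=-2\mu\E[\Pi_tK_t]+\mu\E\Pi_t$. So $y_t=\E[\Pi_tK_t]/\E\Pi_t$ solves $y'=(\lambda-\mu)y+\mu$ with $y_0=k$. The function $1+\E K_t$ solves the same equation from $k+1$. Hence $y_t\le1+\E K_t$, and substituting in~\eqref{eq:pathsum} finishes the proof.
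\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ks}]
At depth $i$ the expected length is $k+\lambda gi$. So the case $g>g^*$ follows from Theorem~\ref{thm:info}.

For $g<g^*$ we use the usual second moment argument. Let $Z_v$ be the sum of the letters at $v$, and let $Y=2^{-h}e^{(2\eta+\mu)gh}\sum_aZ_a$. Then $\E[Y\mid\sigma_\rho]=Z_\rho$. If the most recent common ancestor of leaves $a,b$ has depth $i$, then $\E[Z_aZ_b]=e^{-\beta g(h-i)}(k+\lambda gi)$. Hence $\E Y^2\le\sum_i(e^{\beta g}/2)^i(k+\lambda gi)$, which is bounded in $h$. By Cauchy--Schwarz, the leaf laws given the two constant root words stay apart in total variation. The mutual information is therefore bounded below.
\end{proof}

\section{Decoupling sibling subtrees}\label{sec:decouple}

From now on $Q$ is general, except in Lemma~\ref{lem:worst}. All edges in this section have length $g$.

We use the subexponential and subgaussian norms, which satisfy $\|XY\|_{\psi_1}\le\|X\|_{\psi_2}\|Y\|_{\psi_2}$. We also use Bernstein's inequality~\cite{Ver18}: for a sum $\Sigma$ of at most $N$ independent variables of $\psi_1$-norm at most $D$,
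\begin{equation}\label{eq:bern}
\Prob[|\Sigma-\E\Sigma|>xD]\le2\exp\bigl(-c\min\{x^2/N,x\}\bigr).
\end{equation}

\subsection{Concentration of the indel process}

\paragraph{Sequence length.}
Give the $p$th site of an initial word the \emph{family} number $p$. A new site joins the family of its left neighbor, or family $0$ if it has none. Families then occupy consecutive intervals, in order, and evolve independently. Each family $p\ge1$ is a linear birth-and-death process, and its founder is its leftmost member for as long as it survives.

Let $M_t=e^{(\lambda-\mu)t}$, and let $P_t(p)$ be the total size of families $0,\dots,p$ at time $t$. For $t\le g\log_2n$ we have $\Lambda^{-1}\le M_t\le\Lambda$.

\begin{lemma}[Single channel: sequence length]\label{lem:length}
\leavevmode
\begin{enumerate}
\item[(a)] For $t\le g\log_2n$, $0\le p\le N$ and $0<x\le1$, we have $\E P_t(p)\le C(p+1)\Lambda$ and
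\[
\Prob[|P_t(p)-pM_t|>xN]\le C\exp(-cx^2N/\Lambda^2).
\]
\item[(b)] The total size $\Sigma_p$ of families $1,\dots,p$ at time $g$ satisfies
\[
\max_x\Prob[\Sigma_p=x]\le\TV(\Sigma_p,\Sigma_p+1)\le C/\sqrt{p+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma_t=\lambda\int_0^tM_s\,ds\le C\Lambda$. The size of a family $p\ge1$ has mean $M_t$ and, given that it is positive, is geometric with mean $1+\Gamma_t$. The size of family $0$ is geometric on $\{0,1,\dots\}$ with mean $\Gamma_t$~\cite{Ken48,TKF91}. All sizes therefore have $\psi_1$-norm at most $C\Lambda$, and (a) follows from~\eqref{eq:bern}.

At time $g$, a family has each of the sizes $0$ and $1$ with probability at least $c$. So its size can be generated by tossing a fair coin with probability $2c$, and using some other law otherwise. Given that $N$ coins are tossed, the total variation distance in (b) is at most $C/\sqrt{N+1}$. Average over $N\sim\mathrm{Bin}(p,2c)$. Finally, $\Prob[\Sigma_p=x]=\Prob[\Sigma_p\le x]-\Prob[\Sigma_p+1\le x]$.
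\end{proof}

\paragraph{Buffers.}
A \emph{buffer} is a word that evolves as usual, except that its two end slots receive no insertions. If it becomes empty it stays empty.

\begin{lemma}[Buffers survive]\label{lem:buffer}
A buffer of initial length $w=\lceil\Lambda^3\rceil$ becomes empty by time $\bar t=g\log_2n$ with negligible probability.
\end{lemma}

\begin{proof}
While positive, its length $B_t$ increases at rate $\lambda(B_t-1)$ and decreases at rate $\mu B_t$. Let $a=|\lambda-\mu|+(\lambda+\mu)/\ln n$ and $\theta_t=e^{-a(\bar t-t)}/\ln n$. Then $c/\Lambda\le\theta_t\le1/\ln n$ on $[0,\bar t]$. For $B\ge1$, the drift of $e^{-\theta_tB_t}$ divided by its value is
\[
-a\theta B+\lambda(B-1)(e^{-\theta}-1)+\mu B(e^\theta-1)
\le\lambda\theta+\theta B\bigl(-a+\mu-\lambda+(\lambda+\mu)\theta\bigr)\le\frac\lambda{\ln n}.
\]
By optional stopping, the probability of reaching $0$ is at most $e^{\lambda\bar t/\ln n}e^{-\theta_0w}\le Ce^{-c\Lambda^2}$.
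\end{proof}

\paragraph{Alignments.}
An \emph{increasing matching} is the graph of a strictly increasing function from a set of integers to the integers. Let $z$ be a node with children $u,v$ and with $K_z=j$. Each site present at both $u$ and $v$ has a position in $\sigma_u$ and a position in $\sigma_v$. These pairs of positions form an increasing matching $\al$, the alignment of $u$ and $v$.

\begin{lemma}[Fork channel: overlap of alignments]\label{lem:overlap}
For every fixed increasing matching $B$, we have $\E\exp\bigl(c|\al\cap B|/\sqrt{j+1}\bigr)\le2$.
\end{lemma}

\begin{proof}
If site $p$ of $\sigma_z$ survives on both edges, it contributes the pair $(1+P^u_g(p-1),1+P^v_g(p-1))$, where $P^u$ and $P^v$ are independent. Condition on $P^v$. The pair can then lie in $B$ only on an event $E_p$ which prescribes a single value for $P^u_g(p-1)$. By independence of increments and Lemma~\ref{lem:length}(b), for $0=p_0<p_1<\dots<p_i$,
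\[
\Prob[E_{p_1}\cap\dots\cap E_{p_i}]\le\prod_{l=1}^i\frac C{\sqrt{p_l-p_{l-1}}}.
\]
Expanding the product gives $\E\prod_{p\le j}(1+\theta\ind_{E_p})\le\sum_{i\ge0}(2C\theta\sqrt j)^i$. Take $\theta=1/(4C\sqrt{j+1})$.
\end{proof}

\paragraph{Quartets.}
Let $z$ have grandchildren labeled $1,2,3,4$, paired either as $12|34$ or as $13|24$.

\begin{lemma}[Lengths do not resolve a quartet]\label{lem:quartet}
For every $j\ge0$, the laws of $(K_1,K_2,K_3,K_4)$ given $K_z=j$ under the two pairings are at total variation distance at most $1-c$.
\end{lemma}

\begin{proof}
Let $\mathsf p_i$ be the law of the length of a child whose parent has length $i$. For $i\le i'$, adding $i'-i$ independent families turns $\mathsf p_i$ into $\mathsf p_{i'}$. Lemma~\ref{lem:length}(b) therefore gives $\TV(\mathsf p_i,\mathsf p_{i'})\le C(i'-i)/\sqrt{i+1}$.

The law $\mathsf p_j$ has mean at least $cj$ and variance at most $C(j+1)$. So it gives mass at least $1/2$ to an interval of length $C\sqrt{j+1}$ on which $i+1\ge c(j+1)$. Divide this interval into a bounded number of parts, within each of which $\TV(\mathsf p_i,\mathsf p_{i'})\le1/4$. With probability at least $c$, the lengths $i,i'$ of the two children of $z$ fall in the same part. The two conditional laws are then $\mathsf p_i\otimes\mathsf p_i\otimes\mathsf p_{i'}\otimes\mathsf p_{i'}$ and $\mathsf p_i\otimes\mathsf p_{i'}\otimes\mathsf p_i\otimes\mathsf p_{i'}$, which are at distance at most $1/2$.
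\end{proof}

\subsection{Comparison of channels}

Let $W,W'$ be channels with the same finite input set. Write $W\preceq W'$ if $I(U;W(X))\le I(U;W'(X))$ for every joint law of $(U,X)$. The \emph{contraction coefficient} $\cc(W)$ is the least $b$ such that $I(U;W(X))\le b\,I(U;X)$ always holds. The \emph{$b$-erasure channel} reveals its input with probability $b$ and otherwise reveals nothing. We need three facts.
\begin{enumerate}
\item[(C1)] If $\cc(W)\le b\le1$, then $W\preceq$ the $b$-erasure channel. This restates the definition.
\item[(C2)] If $W_i\preceq W_i'$ for each $i$, then $\bigotimes_iW_i\preceq\bigotimes_iW_i'$~\cite{PW17}. Indeed, by the chain rule one can replace the factors one at a time, conditioning on the other outputs.
\item[(C3)] Ordentlich and Polyanskiy~\cite{OP22} prove that $\cc(W)\le\max_{x,x'}\mathsf H^2(W(x),W(x'))$, where $\mathsf H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Since $\mathsf H$ is a metric and $\mathsf H^2$ is at most the relative entropy $D$, it follows that $\cc(W)\le4\max_xD(W(x)\,\|\,R)$ for every law $R$.
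\end{enumerate}

Let $W_{j,d}$ be the channel that puts a word of length $j$ at the root of the complete binary tree with $d$ levels and outputs the $2^d$ leaf words. Define
\[
b(J,d)=\max_{j\le J}\cc(W_{j,d}).
\]
Theorem~\ref{thm:info} concerns uniform inputs. For short words it extends to all inputs at little cost.

\begin{lemma}[Short words: arbitrary inputs]\label{lem:worst}
In the two-state model, $b(J,d)\le(2J)^C\Lambda\,(2e^{-\beta g})^d$ for $J\ge1$ and $d\le\log_2n$.
\end{lemma}

\begin{proof}
Let $l\ge0$ be the least integer with $e^{-2\eta gl}\le1/J$. If $l>d$, the bound exceeds $1$ for large $C$, so assume $l\le d$. Fix an input $x$ of length $j\le J$ and a node $v$ at depth $l$. Given the indel history, the letters at $v$ are independent. At most $j$ of them are biased, and their means are at most $1/J$ in absolute value. So, given $K_v$, the density of $\sigma_v$ with respect to the uniform law is at most $(1+1/J)^J\le e$.

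Let $R_i$ be the output law of $W_{i,d-l}$ for a uniform input, and let $I_i$ be the corresponding mutual information. Put $R=\E\bigotimes_vR_{K_v}$, which does not depend on $x$. By joint convexity of relative entropy and the density bound,
\[
D(W_{j,d}(x)\,\|\,R)\le\sum_v\E\,D\bigl(W_{K_v,d-l}(\sigma_v)\,\|\,R_{K_v}\bigr)\le e\sum_v\E\,I_{K_v}.
\]
By Theorem~\ref{thm:info} and Lemma~\ref{lem:length}(a), this is at most $CJ\Lambda\,2^de^{-\beta g(d-l)}$. Since $e^{\beta gl}\le(2J)^C$, the claim follows from (C3).
\end{proof}

\subsection{Sequence partitioning}

We would like to cut a long word into short pieces and apply (C1) and (C2) to them. However, adjacent pieces share a slot, while $W_{j,d}$ requires a piece to have both of its end slots. We therefore separate the pieces by buffers. The buffers are made of sites that have already forgotten the input, so revealing them costs nothing.

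Let $\nu_0=\min_{x\ne y}Q_{xy}/\pi_y>0$. We realize substitutions as follows. At rate $\nu_0$ a site is \emph{refreshed} with a letter drawn from $\pi$. For each $x\neq y$, at rate $Q_{xy}-\nu_0\pi_y$ it receives the instruction ``if your letter is $x$, change it to $y$.'' Set
\[
m=\lceil\Lambda^7\rceil,\qquad r=\Bigl\lceil\frac{\ln m}{\nu_0g}\Bigr\rceil,
\]
so that $2^r\le\Lambda^C$. Fix a constant $A$ with $n^{4\gamma}\Lambda\le n^{A-3}$.

\begin{lemma}[Reduction to a sparse set of sites]\label{lem:sparse}
Let $r\le d\le\log_2n$ and $b(\Lambda^9,d-r)\le b\le2^{-r}$. Put $\eps=C2^rb$, with $C$ a large enough constant. For every $j\le n^A$ there are a channel $W'$ on $\cA^j$ and a random set $S\subseteq[j]$, independent of the input, such that:
\begin{enumerate}
\item[(a)] $\TV(W_{j,d}(x),W'(x))$ is negligible, uniformly in $j$, $d$ and $x$;
\item[(b)] $W'\preceq$ the channel $x\mapsto(S,x_S)$;
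\item[(c)] if $S'$ is an independent copy of $S$, then $\E\,q^{|B\cap S\cap S'|}\le e^{\eps^2|B|}$ for all $B\subseteq[j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Segments.} Divide $[j]$ into consecutive blocks $1,\dots,N$ of length $m$ and a shorter, possibly empty, block $N+1$. Let $\cH$ record all randomness in the first $r$ levels: the indels, the refresh events, the letters they draw, and the instructions. It is independent of the input.

Let $v$ be a node at depth $r$. An input site is \emph{live} at $v$ if it reaches $v$ without being deleted or refreshed. This has probability at most $1/m$, and different input sites behave independently. The letters of all other sites of $\sigma_v$ are determined by $\cH$. \emph{Segment} $\alpha$ of $\sigma_v$ is the union of the families of the sites in block $\alpha$, and segment $0$ is family $0$.

Call $\cH$ \emph{good} if, at every such $v$:
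\begin{itemize}
\item all segments have length at most $2m\Lambda$;
\item segments $1,\dots,N$ have length at least $m/(2\Lambda)$;
\item no segment contains more than $\Lambda^2$ live sites.
\end{itemize}
For a given segment, the first two conditions fail with probability at most $Ce^{-cm/\Lambda^4}$ by Lemma~\ref{lem:length}(a). The third fails with probability at most $Ce^{-\Lambda^2}$, by comparison with $\mathrm{Bin}(m,1/m)$. There are polynomially many segments, so $\cH$ is good except with negligible probability. If it is not good, $W'$ outputs a fixed symbol.

\textit{Pieces.} If $\cH$ is good, each of the segments $1,\dots,N$ contains $w=\lceil\Lambda^3\rceil$ consecutive sites that are not live. Declare the leftmost such run to be a buffer. The $N$ buffers split the rest of $\sigma_v$ into possibly empty \emph{pieces} $0,\dots,N$. Piece $\alpha$ lies within segments $\alpha$ and $\alpha+1$, so its length is at most $4m\Lambda\le\Lambda^9$.

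To define $W'$, evolve all pieces and buffers independently through the remaining $d-r$ levels. A piece uses both of its end slots, and a buffer uses neither. At each leaf, output the concatenation. While all buffers are nonempty, every slot of the concatenated word belongs to exactly one piece or buffer. The concatenation then has exactly the transition rates of the true process. So the two processes can be coupled to agree unless some buffer becomes empty on the path to some leaf. Lemma~\ref{lem:buffer} and a union bound give (a).

\textit{Erasures.} Let $\xi_{v,\alpha}$, $0\le\alpha\le N$, be i.i.d.\ Bernoulli$(b)$ variables, independent of everything else, and let $\xi_{v,N+1}=0$. Let $S_\alpha$ be the set of sites in block $\alpha$ that are live at some $v$ with $\xi_{v,\alpha-1}+\xi_{v,\alpha}\ge1$. Let $S=\bigcup_\alpha S_\alpha$. This defines $S$ whether or not $\cH$ is good.

Given a good $\cH$, the buffers do not depend on the input, and each piece passes through a channel with contraction coefficient at most $b$. By (C1) and (C2), it is at least as informative to reveal the pieces with $\xi_{v,\alpha}=1$ as they stand at depth $r$. These pieces are determined by $\cH$ and $x_S$. As $(\cH,\xi)$ is independent of $(U,X)$,
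\[
I(U;W'(X))\le I(U;W'(X)\mid\cH)\le I(U;X_S\mid\cH,\xi)=I(U;S,X_S).
\]
This proves (b).

\textit{Moments.} Let $V_\alpha=\sum_v(\xi_{v,\alpha-1}+\xi_{v,\alpha})$, which is dominated by $\mathrm{Bin}(2^{r+1},b)$. Given $\xi$, the sites of block $\alpha$ belong to $S$ independently, each with probability at most $V_\alpha/m$. With $y=q^2$, and using $2^rb\le1$,
\[
\E\,y^{|S_\alpha|}\le\E\,e^{yV_\alpha}\le\exp(2^{r+1}be^y)\le1+\eps .
\]
For integers $i,i'\ge0$ we have $y^{\min\{i,i'\}}-1\le(y^i-1)(y^{i'}-1)$. Hence $Z_\alpha=q^{|B\cap S_\alpha\cap S'_\alpha|}$ satisfies $\E Z_\alpha^2\le1+\eps^2$. Also $Z_\alpha=1$ unless block $\alpha$ meets $B$. The $Z_\alpha$ with odd $\alpha$ are independent, and so are those with even $\alpha$. Cauchy--Schwarz gives $\E\prod_\alpha Z_\alpha\le(1+\eps^2)^{|B|/2}$, which implies (c).
\end{proof}

\subsection{The fork channel}

To \emph{resample} a set of nodes at the same depth means to replace their words by independent stationary words of the same lengths, and to run the process from there.

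\begin{lemma}[Fork channel: decoupling]\label{lem:fork}
Let $d$ and $\eps$ be as in Lemma~\ref{lem:sparse}. Put a stationary word of length $j\le n^{A-1}$ at the root $z$ of the complete binary tree with $d+1$ levels. Resampling the two children $u,v$ of $z$ changes the law of the leaf words by at most
\[
C/n+C\eps\,(j+1)^{1/4}\sqrt{\ln n}
\]
in total variation.
\end{lemma}

\begin{proof}
Let $\theta=c/\sqrt{j+1}$ be the coefficient in Lemma~\ref{lem:overlap}. We may assume $\eps^2\le\theta$, since otherwise the bound is trivial. Condition on $\bK=(K_u,K_v)$. By Markov's inequality, both lengths are at most $n^A$ except with probability $C/n$; assume that they are. Each of $\sigma_u$ and $\sigma_v$ is stationary, so resampling replaces the joint law of the leaf words below $u$ and below $v$ by the product of its marginals.

At negligible cost, replace the channels below $u$ and $v$ by those of Lemma~\ref{lem:sparse}. Call their outputs $X_u',X_v'$, and let $S_u,S_v$ be the associated independent random sets. Let $Y_u$ consist of $S_u$ and the letters of $\sigma_u$ on $S_u$, and define $Y_v$ likewise. Applying Lemma~\ref{lem:sparse}(b) on each side,
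\[
I_\bK(X_u';X_v')\le I_\bK(Y_u;X_v')\le I_\bK(Y_u;Y_v),
\]
where $I_\bK$ is mutual information given the value of $\bK$.

\textit{Second moment.} Let $\kappa(x,y)=(e^{2gQ})_{xy}/\pi_y$. By reversibility, this is the joint density, with respect to $\pi\otimes\pi$, of the letters at $u$ and $v$ of a shared site. It integrates to $1$ in either variable, and its square integrates to $\operatorname{tr}e^{4gQ}\le q$. Given $S_u$ and $S_v$, the density of the revealed letters with respect to i.i.d.\ letters is
\[
F(x,y)=\E\Bigl[\prod_{(i,i')\in\al\cap(S_u\times S_v)}\kappa(x_i,y_{i'})\Bigr],
\]
where the expectation is over the alignment $\al$ given $\bK$.

Write $F^2$ using two conditionally independent copies $\al,\al'$. The union of two increasing matchings consists of paths and doubled edges. Indeed, a longer cycle would be a periodic orbit of the increasing map $(\al')^{-1}\circ\al$ that is not a fixed point. Each path integrates to $1$, as one sees by starting from an end. Each doubled edge integrates to at most $q$. Since $\int F\ln F\le\ln\int F^2$, Jensen's inequality gives
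\[
I_\bK(Y_u;Y_v)\le\ln\E\bigl[q^{|\al\cap\al'\cap(S_u\times S_v)|}\bigm|\bK\bigr].
\]

\textit{Averaging over the sets.} Fix a matching $B$, and use subscripts $1,2$ for projections on the two coordinates. By Cauchy--Schwarz and Lemma~\ref{lem:sparse}(c),
\begin{align*}
\E\,q^{|B\cap(S_u\times S_v)|}
&=\sum_{G\subseteq B}(q-1)^{|G|}\,\Prob[G_1\subseteq S_u]\,\Prob[G_2\subseteq S_v]\\
&\le\Bigl(\E\,q^{|B_1\cap S_u\cap S_u'|}\;\E\,q^{|B_2\cap S_v\cap S_v'|}\Bigr)^{1/2}\le e^{\eps^2|B|}.
\end{align*}

\textit{Averaging over the alignments.} Let $p(\bK)$ be the probability of the observed pair of lengths. Fix $\al'$ and apply Lemma~\ref{lem:overlap} to the unconditioned law of $\al$. This gives $\E[e^{\theta|\al\cap\al'|}\mid\bK]\le2/p(\bK)$. Since $\eps^2\le\theta$, Jensen's inequality yields
\[
I_\bK(X_u';X_v')\le\ln\E\bigl[e^{\eps^2|\al\cap\al'|}\bigm|\bK\bigr]\le\frac{\eps^2}\theta\ln\frac2{p(\bK)}.
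\]
The expectation of $\ln(1/p(\bK))$ is the entropy of two nonnegative integers with polynomially bounded means, so it is at most $C\ln n$. Apply Pinsker's inequality and average over $\bK$.
\end{proof}

\section{Distance computation}\label{sec:dist}

We turn to the upper bound. Let $T\in\cT_n(f,g)$. Write $t_u$ for the distance from a node $u$ to the leaves below it, and $t_{uv}$ for this distance at the most recent common ancestor of $u$ and $v$. Some leaf is within $\log_2n$ edges of the root, so $H:=t_\rho\le g\log_2n$.

\paragraph{The estimator.}
Let $\chi:\cA\to\mathbb R$ satisfy $Q\chi=-\nu\chi$ and $\sum_x\pi_x\chi(x)^2=1$; it has mean $0$ under $\pi$. Set $L=\lceil n^{2\gamma}\Lambda^{12}\rceil$. \emph{Block} $i$ of a leaf $a$ consists of the positions $p$ with $i-1<pL/K_a\le i$. Let $\Delta_{a,i}$ be the sum of $\chi$ over the letters in this block, and let $\Delta_a=(\Delta_{a,i})_{i\le L}$.

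For an internal node $u$, let $\Delta_u$ be the average of the vectors of its two children. Write $y\le u$ if $y$ equals $u$ or descends from it, and put $\phi_u(y)=2^{-i}$ if $y$ is $i$ edges below $u$. Then $\Delta_u=\sum_a\phi_u(a)\Delta_a$, the sum being over leaves $a\le u$.

\begin{lemma}[Concentration of distance estimate]\label{lem:dist}
Let $k\ge L^2\Lambda^8$. Except with negligible probability, all pairs of nodes $u,v$ with disjoint subtrees satisfy
\[
\Bigl|\frac{\langle\Delta_u,\Delta_v\rangle}{kM_H}-e^{-\beta t_{uv}}\Bigr|\le\frac C\Lambda\,e^{-\beta(t_u+t_v)/2}.
\]
\end{lemma}

\begin{proof}
Let $\cI$ be the indel history. Given $\cI$, the letters of different sites evolve independently. We discard events of negligible probability as we go.

\textit{Blocks match.} Define families from the root, and give the sites of family $p$ the \emph{label} $pL/k$. By Lemma~\ref{lem:length}(a) with $N=k$ and $x=1/(L\Lambda^2)$, at every node $y$ and for all $p\le k$, the total size of families $0,\dots,p$ is
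\[
M_{H-t_y}\Bigl(p\pm\frac k{L\Lambda}\Bigr).
\]
The union bound costs $Cnk\exp(-ck/(L^2\Lambda^6))$, which is negligible uniformly over $k\ge L^2\Lambda^8$. There are two consequences.
\begin{itemize}
\item The number of sites at $y$ with label in an interval $J\subseteq[0,L]$ is $(|J|\pm C/\Lambda)\,kM_{H-t_y}/L$.
\item For a constant $C_0$, every site in block $i$ of a leaf has its label in $J_i=[i-1-C_0/\Lambda,\ i+C_0/\Lambda]$.
\end{itemize}
Call a site \emph{interior} if its label is farther than $C_0/\Lambda$ from every integer. An interior site has the same block index at all leaves that contain it.

\textit{Surviving sites.} For a site $s$ present at $y$, let
\[
R_y(s)=\sum_{\text{leaves }a\le y}\phi_y(a)\ind\{s\text{ is present at }a\},
\]
and let $R_y(s)=0$ otherwise. Write $\ind_x$ for the indicator that $s$ is present at $x$, and $x^+$ for the parent of $x$. If $s$ is present at $y$, telescoping gives
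\[
R_y(s)=e^{-\mu t_y}+\sum_{x<y}\phi_y(x)e^{-\mu t_x}\bigl(\ind_x-e^{-\mu(t_{x^+}-t_x)}\ind_{x^+}\bigr).
\]
Listed from the top down, the summands are martingale differences. By the Azuma--Hoeffding inequality,
\[
\|R_y(s)\|_{\psi_2}^2\le CU_y,\qquad U_y:=\sum_{x\le y}\phi_y(x)^2e^{-2\mu t_x}.
\]
Given the history on the path from $\rho$ to $y$, these variables are i.i.d.\ over the sites at $y$.

Define $G_u=\sum_{y\le u}\phi_u(y)^2e^{-2\nu t_y}U_y$. Since edges have length at least $f$, the sum of $e^{-2\nu t_y}$ over $y\ge x$ is at most $Ce^{-2\nu t_x}$. Also $2(\nu+\mu)=\beta+\mu-\lambda$. There are at most $2^i$ nodes $x$ that are $i$ edges below $u$, and each has $t_u-t_x\le g\min\{i,\log_2n\}$. Therefore
\begin{align}
G_u&\le C\sum_{x\le u}\phi_u(x)^2e^{-2(\nu+\mu)t_x}\notag\\
&\le Ce^{|\lambda-\mu|H}e^{-\beta t_u}\sum_{i\ge0}2^{-i}e^{\beta g\min\{i,\log_2n\}}
\le C\Lambda n^\gamma e^{-\beta t_u}.\label{eq:G}
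\end{align}
Put $G=\sqrt{G_uG_v}$.

\textit{Expected correlation.} Let $z$ be the most recent common ancestor of $u$ and $v$, and let $t=t_z$. A site shared by leaves $a\le u$ and $b\le v$ is present at $z$, and its two values of $\chi$ have covariance $e^{-2\nu t}$. Hence $\E[\langle\Delta_u,\Delta_v\rangle\mid\cI]$ lies between the sums of
\[
e^{-2\nu t}R_u(s)R_v(s)
\]
over the interior sites at $z$ and over all sites at $z$. Both sums have $(1\pm C/\Lambda)kM_{H-t}\le2k\Lambda$ terms. Given the history from $\rho$ to $z$, the terms are i.i.d.\ with mean $e^{-2(\nu+\mu)t}$. Their $\psi_1$-norm is at most $Ce^{-2\nu t}\sqrt{U_uU_v}\le CG$. Since $M_{H-t}e^{-2(\nu+\mu)t}=M_He^{-\beta t}$, inequality~\eqref{eq:bern} gives
\begin{equation}\label{eq:mean}
\E[\langle\Delta_u,\Delta_v\rangle\mid\cI]=(1\pm C/\Lambda)\,kM_He^{-\beta t}\pm CG\Lambda^{3/2}\sqrt k .
\end{equation}

\textit{Fluctuations.} By~\eqref{eq:bern} again, for all $y$ and $i$, the sum of $R_y(s)^2$ over the sites at $y$ with label in $J_i$ is at most $C\Lambda(k/L)U_y$. Now condition on $\cI$.

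Let $\chi_y(s)$ be the value of $\chi$ on the letter of site $s$ at $y$. For $y\le u$ and $s$ present at $y$, set
\[
\zeta_y(s)=\chi_y(s)-e^{-\nu(t_{y^+}-t_y)}\chi_{y^+}(s),
\]
omitting the second term if $y=u$ or if $s$ is not present at $y^+$. Listed from the top down, these are bounded martingale differences. For a leaf $a$ containing $s$, we have $\chi_a(s)=\sum_ye^{-\nu t_y}\zeta_y(s)$, summed over the nodes from $u$ to $a$ that contain $s$.

So $\Delta_{u,i}$ is a linear combination of the $\zeta_y(s)$ with labels in $J_i$, with coefficients between $0$ and $\phi_u(y)e^{-\nu t_y}R_y(s)$. Azuma--Hoeffding gives $\|\Delta_{u,i}\|_{\psi_2}^2\le C\Lambda(k/L)G_u$, and likewise for $v$. The products $\Delta_{u,i}\Delta_{v,i}$ with odd $i$ involve disjoint sets of sites, so they are independent. The same holds for even $i$. By~\eqref{eq:bern},
\begin{equation}\label{eq:fluct}
\bigl|\langle\Delta_u,\Delta_v\rangle-\E[\langle\Delta_u,\Delta_v\rangle\mid\cI]\bigr|\le CG\Lambda^2k/\sqrt L .
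\end{equation}
Divide~\eqref{eq:mean} and~\eqref{eq:fluct} by $kM_H\ge k/\Lambda$. The lemma follows from~\eqref{eq:G} and $\sqrt k\ge\sqrt L\ge n^\gamma\Lambda^6$.
\end{proof}

\begin{remark}[No indels]\label{rem:noindel}
If $\lambda=\mu=0$, one can take $L=k$, so that each block is a single site. The expected correlation is then exact and~\eqref{eq:fluct} still holds. The conclusion of the lemma follows already for $k\ge n^{2\gamma}(\ln n)^C$.
\end{remark}

\section{Putting it all together}\label{sec:together}

\subsection*{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Start with one cluster for each leaf $a$, carrying the vector $\Delta_a$. Repeatedly merge the two clusters whose vectors have the largest inner product, and give the new cluster the average of the two vectors. This takes polynomial time. If $k\ge n^{4\gamma}\Lambda^{33}$, we may assume the conclusion of Lemma~\ref{lem:dist}.

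Suppose that all merges so far are correct, so that the clusters are nodes of $T$. Let $t$ be the least height of an internal node not yet formed. The children of that node are current clusters. Every current cluster $u$ has a parent of height at least $t$, so $t_u\ge t-g$. Thus all normalized inner products between current clusters have error at most $(C/\Lambda)e^{-\beta t}$.

Some pair therefore scores at least $(1-C/\Lambda)e^{-\beta t}$. Current clusters $u,v$ that are not siblings have $t_{uv}\ge t+f$, so they score at most $(e^{-\beta f}+C/\Lambda)e^{-\beta t}$. For large $n$, the next merge joins siblings. By induction the algorithm returns $T$.
\end{proof}

\subsection*{The lower bound}

Let $h=\lfloor\log_2n\rfloor$ and $s=\lceil\log_2\ln n\rceil$. Fix a labeled complete binary tree with $h$ levels and all edge lengths $g$. At each of the $2^s$ nodes of depth $s$, pair the four grandchild subtrees as $12|34$ or $13|24$ according to an independent fair coin. This defines a random $T\in\cT_n(f,g)$. Different outcomes of the coins give different unrooted topologies.

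\begin{lemma}[Probability of success]\label{lem:lower}
Let $Q$ be arbitrary, $k\le n^{4\gamma}$ and $s+r+2\le h$. Put
\[
b=\max\{b(\Lambda^9,d):h-s-r-2\le d\le h\}.
\]
Every procedure recovers the unrooted topology of $T$ with probability at most $o(1)+\Lambda^Cb\,k^{1/4}$.
\end{lemma}

\begin{proof}
We may assume $b\le2^{-r}$, since $2^r\le\Lambda^C$. Fix $T$, and let $\cM_i$ be the law of the leaf words when all nodes at depth $i$ are resampled. Then $\cM_0$ is the true law.

Let $i\le s+1$. Given the lengths at depth $i$, the subtrees rooted at that depth are independent under both $\cM_i$ and $\cM_{i+1}$. Within each subtree, the two laws are those compared in Lemma~\ref{lem:fork}, with $d=h-i-1$ and $\eps=C2^rb$. Every node $z$ has $\E K_z\le Ck\Lambda$, so $K_z\le n^{A-1}$ except with probability $C/n$. Summing over the fewer than $2^{s+2}$ nodes involved, and using Jensen's inequality,
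\[
\TV(\cM_0,\cM_{s+2})\le C2^{s}\Bigl(\frac1n+2^rb\,(k\Lambda)^{1/4}\sqrt{\ln n}\Bigr)\le o(1)+\Lambda^Cb\,k^{1/4}.
\]

Under $\cM_{s+2}$, the data depend on the coins only through the lengths at depth $s+2$. Give the procedure these lengths, together with those at depth $s$. The latter are independent of the coins, and conditionally on them the $2^s$ quartets are independent. By Lemma~\ref{lem:quartet}, each coin can be guessed with probability at most $1-c$. So all are guessed correctly with probability at most $(1-c)^{2^s}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Note that $s+r+2\le C\ln\Lambda$. If $s+r+2>h$, then $\Lambda\ge n^c$. In that case, and also if $\gamma=0$, we have $n^{4\gamma}\Lambda^{-C}<1$ for large $C$, and there is nothing to prove.

Otherwise $2e^{-\beta g}=2^{-\gamma}$, and Lemma~\ref{lem:worst} gives $b\le\Lambda^Cn^{-\gamma}$. By Lemma~\ref{lem:lower}, the average probability of success is at most $o(1)+\Lambda^{C'}n^{-\gamma}k^{1/4}$ for some constant $C'$. This is $o(1)$ when $k\le n^{4\gamma}\Lambda^{-4C'-4}$.
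\end{proof}

\section{Extensions}\label{sec:ext}

\subsection*{GTR model}

The two-state assumption entered the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lem:worst}. For general $Q$ we replace entropy by variance. This gives the right rate along a single path, which is enough once information is known to be small. The principle is the one behind robust reconstruction~\cite{JM04}.

\begin{lemma}[Single channel: GTR case]\label{lem:gtrpath}
Let $J\ge1$. Consider the channel that evolves a word of length $j\le J$ for time $t$ and outputs the length trajectory and the final word. Its contraction coefficient is at most $(2J)^Ce^{-\beta t}$.
\end{lemma}

\begin{proof}
Take densities with respect to products of $\pi$. Insertion sends a density $F$ on $\cA^{N-1}$ to $N^{-1}\sum_iF(x_{-i})$. In the Hoeffding decomposition, the component indexed by a nonempty set $S$ is absent from the terms with $i\in S$, so it occurs in at most $N-1$ terms. By Cauchy--Schwarz, insertion multiplies the variance of the density by at most $1-1/N$. Deletion is the adjoint operator, so it does the same. Substitutions over time $t$ multiply the variance by at most $e^{-2\nu t}$.

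Choose $t_0=C\ln(2J)$ such that $(e^{t_0Q})_{xy}\le(1+1/J)\pi_y$ for all $x,y$. The claim is trivial for $t\le t_0$. From any input, and given the length trajectory, the density at time $t_0$ is at most $e$. Its variance is then at most $e$, and is $0$ if the word is empty. By~\eqref{eq:pi}, the expected variance at time $t$ is at most $e\cdot e^{-\beta(t-t_0)}$. The variance of a density bounds its relative entropy. Apply (C3), with $R$ the law of the length trajectory followed by a stationary word.
\end{proof}

\begin{lemma}[Recursion]\label{lem:rec}
Let $J\ge\Lambda^4$, $d+l\le\log_2n$ and $b'=b(2J\Lambda,d)$. Then
\[
b(J,d+l)\le(2J)^C(2e^{-\beta g})^l\,b'+4^l(b')^2+n^{-\omega(1)}.
\]
\end{lemma}

\begin{proof}
Reveal the length process on the first $l$ levels; it is independent of $(U,X)$. By Lemma~\ref{lem:length}(a), all lengths at depth $l$ are at most $2J\Lambda$ except with negligible probability. On this event, use (C1) and (C2) to replace the $2^l$ channels below depth $l$ by $b'$-erasure channels.

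A given node $v$ is the only one revealed with probability at most $b'$. The information about $U$ in $\sigma_v$, averaged over the length process, is at most $(2J)^Ce^{-\beta gl}I(U;X)$ by Lemma~\ref{lem:gtrpath}. Two or more nodes are revealed with probability at most $4^l(b')^2$. In that case, and on the exceptional event, bound the information by $I(U;X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gtr}]
The proof of Theorem~\ref{thm:main}(a) applies to every $Q$. Under the remaining assumptions, $\Lambda=n^{o(1)}$, $s+r=o(h)$ and $2e^{-\beta g}=2^{-\gamma}<1$. By Lemma~\ref{lem:lower}, it suffices to show that $b(\Lambda^9,d)\le n^{-\gamma+o(1)}$ whenever $h-o(h)\le d\le h$.

Let $b_0(d)$ be the contraction coefficient for one letter broadcast through $d$ levels without indels. Nonsolvability and (C3) give $b_0(d)\to0$. The arguments of Lemmas~\ref{lem:gtrpath} and~\ref{lem:rec}, with one site and no indels, give
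\[
b_0(d+l)\le C(2e^{-2\nu g})^l\,b_0(d)+4^lb_0(d)^2.
\]
Fix $l$ such that $C(2e^{-2\nu g})^l\le1/4$. Then $b_0(d+l)\le b_0(d)/2$ for large $d$, so $b_0(d)\le C2^{-c_0d}$ for some $c_0>0$. Given the indel history, the output of $W_{j,d}$ can be simulated from $j$ independent broadcasts of its input letters. So (C1) and (C2) give $b(J,d)\le Jb_0(d)$.

Fix a small $y>0$ and let $d_0=\lceil yh\rceil$. Then $b(J,d_0)\le n^{-c_0y+o(1)}$ for every $J=n^{o(1)}$. Choose a constant $\delta>0$ with $(2+\gamma)\delta\le c_0y/2$. Go from depth $d_0$ to depth $d$ in a bounded number of steps, each of $l\le\delta h$ levels, and apply Lemma~\ref{lem:rec} at each step. Ending with $J=\Lambda^9$, all values of $J$ that occur are $n^{o(1)}$.

As long as $b'\le n^{-c_0y+o(1)}$, we have $4^lb'\le2^{-\gamma l}$. The step then multiplies the bound by at most $2^{-\gamma l}n^{o(1)}$, so this condition persists. We conclude that $b(\Lambda^9,d)\le n^{-\gamma(1-y)+o(1)}$. Since $y$ is arbitrary, the theorem follows.
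\end{proof}

\section{Concluding remarks}

For two-state sequences with balanced indel rates, we have located the phase transition and determined the worst-case sequence-length requirement up to polylogarithmic factors. Three questions remain.

First, when $\lambda$ and $\mu$ differ by a constant, our bounds leave a gap of order $|\lambda-\mu|$ in the exponent. For fixed $\lambda>\mu$, Theorem~\ref{thm:info} rules out ancestral reconstruction only for $g>\ln2/(4\eta+2\mu)$, and we do not know whether $g^*$ is still the threshold.

Second, for the Jukes--Cantor model there is an interval of branch lengths just above $g^*$ to which the lower bound of Theorem~\ref{thm:gtr} does not apply. Our proof of Lemma~\ref{lem:event}(b) uses hypercontractivity of the binary cube and does not give the same constant for four letters.

Third, the lower bound applies to every class of phylogenies that contains the complete binary trees with edge lengths $g$, but the matching algorithm uses the molecular clock. We expect the exponent to remain $4\gamma$ for general trees of polylogarithmic depth.

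\end{document}
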